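\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\complete}{\text{\textsc{complete}}}
\newcommand{\enum}{\text{\textsc{enum}}}

\title{Short proofs for the enumeration of maximal split subgraphs\\ and related problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the task of listing the inclusion-wise maximal subgraphs of an arbitrary
graph that lie in a fixed class. Brosse, Lagoutte, Limouzy, Mary and Pastor proved that maximal
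split edge-subgraphs, or equivalently minimal split completions, can be listed with polynomial
delay and polynomial space. We derive this theorem from one short lemma: with at most $n$
exceptions, every maximal stable set of an $n$-vertex graph yields a minimal completion that no
other one yields. The exceptions are few enough to be stored, so they need not be analysed.
The same lemma gives their bijection with the maximal stable sets of an auxiliary graph.

We also reprove their theorems on cographs, on threshold graphs and on the extension problem for
hereditary properties. For threshold graphs, a plain recursion replaces Proximity Search and
lowers the space from exponential to polynomial. For the extension problem, the reduction comes
from cutting one edge of a tree.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix a graph property $\Pi$. Given an arbitrary graph $G$, we want to list, each exactly once, the
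inclusion-wise maximal subgraphs of $G$ that have property $\Pi$. Depending on the problem, the
subgraphs are obtained by deleting edges or by deleting vertices. The list may be exponentially
long, so one asks for \emph{polynomial delay}~\cite{jyp}: the time spent before the first output,
between two outputs, and after the last one is polynomial in the size of $G$. Ideally the working
space is polynomial too.

The classical example is the algorithm of Tsukiyama \emph{et al.}~\cite{tsukiyama} for maximal
stable sets. Cao~\cite{cao} obtained polynomial delay for maximal induced subgraphs in many classes,
including split and threshold graphs. Conte and Uno~\cite{conte-uno} introduced \emph{Proximity
Search}, which explores a directed graph on the solutions and stores those it has met. Under
additional hypotheses this storage can be avoided~\cite{blm,cgmuv}. When edges are modified,
algorithms finding one solution are due to Heggernes and Mancini~\cite{hm} for split graphs and to
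Heggernes and Papadopoulos~\cite{hp} for threshold graphs.

Our subject is the work of Brosse, Lagoutte, Limouzy, Mary and Pastor~\cite{source}. Their leading
result is that minimal split completions can be listed with polynomial delay and polynomial space.
Our main purpose is to give a simpler proof of it. We then treat their results on cographs,
threshold graphs and the extension problem. Table~\ref{tab:results} compares the arguments with
those of~\cite{source}, which are the only earlier proofs we know of.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l||l|l|}
\hline
Problem & In \cite{source} & Here\\ \hline\hline
Split completions & poly.\ delay, poly.\ space (Thm.~2) & same (Theorem~\ref{thm:split})\\
and deletions & \emph{via} seven lemmas and a bijection & \emph{via} one lemma\\ \hline
Induced cographs & poly.\ delay (Thm.~4) & same (Theorem~\ref{thm:cograph})\\
 & \emph{via} Proximity Search & \emph{via} their transition and an induction\\ \hline
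Threshold deletions & poly.\ delay, exp.\ space (Thm.~5) & poly.\ delay, poly.\ space (Theorem~\ref{thm:threshold})\\
and completions & \emph{via} Proximity Search & \emph{via} recursion on neighbourhoods\\ \hline
Extension problem & NP-hard (Thm.~6) & same (Theorem~\ref{thm:extension})\\
 & \emph{via} the Lewis--Yannakakis order & \emph{via} an edge of a tree\\ \hline
\end{tabular}
\caption{The statements and their proofs.}
\label{tab:results}
\end{table}

Section~\ref{sec:split} deals with split graphs. As in~\cite{source}, we start from the fact that
every minimal split completion comes from a maximal stable set. Some maximal stable sets give
non-minimal completions, and some give the same completion. Brosse \emph{et al.} characterise these
two failures separately, through redundant vertices and true twins, using a comparison of split
partitions from~\cite{hm}. They then remove the offending vertices from the graph. Stable sets of
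the form $V\setminus N(v)$ already appear in their characterisations. We show directly that only
such sets can fail, and observe that the algorithm needs nothing more: no characterisation, no
minimality test and no auxiliary graph. We recover their bijection afterwards.

Section~\ref{sec:cograph} is about cographs. The transition between solutions and the use of twins
are those of~\cite{source}, and we claim no new idea there. We only replace the canonical orderings
and the proximity measure by an induction.

Section~\ref{sec:threshold} gives an exact recursive description of minimal threshold deletions,
which can be followed without dead ends or repetitions.

Section~\ref{sec:extension} proves that the extension problem for maximal induced subgraphs is
NP-hard for every nontrivial hereditary property. The reductions of~\cite[Section~6.2]{source} for
particular edge versions of that problem are not revisited.

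\section{Notations and definitions}
\label{sec:notation}

Graphs are finite and simple. The input graph is $G=(V,E)$, and its $n\geq 1$ vertices are numbered
arbitrarily. We write $N(v)$ for the set of neighbours of $v$ and $N[v]=N(v)\cup\{v\}$. We
abbreviate $X\cup\{v\}$ and $X\setminus\{v\}$ to $X+v$ and $X-v$. A \emph{non-edge} is a pair of
distinct non-adjacent vertices. Two distinct vertices are \emph{twins} if no third vertex is
adjacent to exactly one of them, and \emph{true twins} if they are also adjacent. We define a strict
partial order on $V$ by
\[
u\prec v \quad\text{if}\quad N[u]\subsetneq N[v],\ \text{ or }\ N[u]=N[v]
\text{ and $u$ has a smaller number than $v$}.
\]

A property is \emph{hereditary} if it passes to induced subgraphs. A \emph{$\Pi$-completion} of $G$
is a set $F$ of non-edges such that $(V,E\cup F)$ satisfies $\Pi$. A \emph{$\Pi$-edge-subgraph} is a
set $T\subseteq E$ such that $(V,T)$ satisfies $\Pi$. The words minimal and maximal refer to
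inclusion, and maximal $\Pi$-edge-subgraphs are also called \emph{minimal $\Pi$-deletions}. If $\Pi$
is closed under complement, then $T$ is a minimal $\Pi$-deletion of $G$ exactly when $E\setminus T$
is a minimal $\Pi$-completion of $\overline G$. In that case the two enumeration problems are
equivalent.

The following is immediate.

\begin{obs}\label{obs}
Let $\mathcal A\subseteq\mathcal B$ be families of sets. If every member of $\mathcal B$ contains
(resp.\ is contained in) a member of $\mathcal A$, then the two families have the same minimal
(resp.\ maximal) members.
\end{obs}

\section{Split graphs: minimal split completions}
\label{sec:split}

A graph is \emph{split} if its vertex set is the disjoint union of a clique and a stable set. This
class is closed under complement. Our algorithm uses one outside result, which is also used
in~\cite{source}: \emph{the maximal stable sets of a graph can be listed, without repetition, with
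polynomial delay and polynomial space}~\cite{tsukiyama}.

For a stable set $S$ of $G$, let
\[
F(S)=\{\text{non-edges of $G$ with no end in $S$}\},
\qquad\text{and put}\qquad
\cF=\{F(S)\mid S\text{ a maximal stable set of }G\}.
\]
Adding $F(S)$ turns $V\setminus S$ into a clique, so $F(S)$ is a split completion. Conversely, take
a split completion, and let $I$ be the stable side of the resulting graph. Then $I$ is stable in
$G$, and the completion contains $F(I)$, hence also $F(S)$ for any maximal stable set
$S\supseteq I$. By Observation~\ref{obs},
\begin{equation}\label{eq:min}
\text{the minimal split completions of $G$ are the minimal members of $\cF$.}
\end{equation}

\begin{defi}[Exceptional sets]
A maximal stable set is \emph{exceptional} if it equals $V\setminus N(v)$ for some vertex $v$.
\end{defi}

There are at most $n$ exceptional sets, and they can be found by trying every $v$.

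\begin{lem}\label{lem:split}
Let $S$ and $T$ be distinct maximal stable sets with $F(T)\subseteq F(S)$. Then $S$ is exceptional.
More precisely, every $v\in S\setminus T$ satisfies $S=V\setminus N(v)$ and $S-v\subseteq T$.
\end{lem}

\begin{proof}
Take $v\in S\setminus T$, which exists because $S$ is maximal. For any $w\notin N[v]$, the non-edge
$vw$ is not in $F(S)$, hence not in $F(T)$. So it has an end in $T$, and this end is $w$. Thus
$V\setminus N[v]\subseteq T$. It follows that $V\setminus N(v)$ is stable. As it contains $S$, it
equals $S$.
\end{proof}

We can therefore output the completion of a non-exceptional set at once, and keep the others on a
waiting list.

\begin{alg}\label{alg:split}
Enumeration of minimal split completions.

\textbf{Input}: a graph $G$

\textbf{Output}: the minimal split completions of $G$
\begin{enumerate}
\item Compute the set $\cL=\{F(S)\mid S\text{ exceptional}\}$, without repetitions.
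\item For each maximal stable set $T$ of $G$:
  \begin{itemize}
  \item remove from $\cL$ every member that strictly contains $F(T)$;
  \item if $T$ is not exceptional, output $F(T)$.
  \end{itemize}
\item Output the remaining members of $\cL$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:split}
The minimal split completions of a graph, and hence also its maximal split edge-subgraphs, can be
listed with polynomial delay and polynomial space.
\end{thm}

\begin{proof}
If a maximal stable set $S$ is not exceptional, then by Lemma~\ref{lem:split} no other maximal
stable set $T$ has $F(T)\subseteq F(S)$. So $F(S)$ is minimal in $\cF$, is output once in Step~2,
and never belongs to $\cL$. Every other member of $\cF$ starts in $\cL$, and it survives Step~2 if
and only if it is minimal in $\cF$. By~\eqref{eq:min}, Algorithm~\ref{alg:split} outputs exactly the
minimal split completions, each once.

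Since $|\cL|\leq n$, the space is polynomial, and so is the time taken by Step~1, by Step~3 and by
each iteration of Step~2. At most $n$ iterations produce no output, so the delay is polynomial.
\end{proof}

This completes the proof of the main result. The two other statements of~\cite{source} on split
graphs also follow from Lemma~\ref{lem:split}.

\begin{thm}\label{thm:count}
An $n$-vertex graph has at most $3^{n/3}$ minimal split completions. This is attained for every
$n\geq 6$ divisible by $3$.
\end{thm}

\begin{proof}
There are at most $3^{n/3}$ maximal stable sets~\cite{moon-moser}, so~\eqref{eq:min} gives the
bound. A disjoint union of $k\geq 2$ triangles has $3^k$ maximal stable sets, and none is
exceptional.
\end{proof}

For the bijection, let $D$ be the set of vertices $v$ such that $V\setminus N(v)$ is stable and $v$
is not minimal for $\prec$. Then $G-D$ is the auxiliary graph computed by Procedure~1
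of~\cite{source}, with the vertices scanned in the order of their numbers.\footnote{The text
preceding Theorem~1 of~\cite{source} removes all but one vertex from \emph{every} class of true
twins. The further condition imposed by their Procedure~1 is necessary. Two disjoint edges have four
minimal split completions, whereas two isolated vertices have one maximal stable set.}
Below, $N$ and $F$ still refer to $G$.

\begin{thm}\label{thm:bijection}
The map $S\mapsto F(S)$ is a bijection from the family $\cM$ of maximal stable sets of $G-D$ onto
the family of minimal split completions of $G$.
\end{thm}

\begin{proof}
Every $S\in\cM$ is maximal in $G$. Indeed, for $v\in D$ there is a $\prec$-minimal vertex
$u\prec v$, and since $u\notin D$, the set $S$ meets $N[u]\subseteq N[v]$. By~\eqref{eq:min} and
Observation~\ref{obs}, it now suffices to prove two claims.

\emph{For every maximal stable set $S$ of $G$, some $T\in\cM$ has $F(T)\subseteq F(S)$.}
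If $S$ avoids $D$, take $T=S$. Otherwise, note that every $v\in S\cap D$ satisfies
$S=V\setminus N(v)$, by maximality of $S$, and so is adjacent to all vertices outside $S$. Fix such
a $v$ and some $u\prec v$. Since $N[u]\subseteq N[v]$, the vertex $u$ lies outside $S$ and its only
neighbour in $S$ is $v$. Hence $S\cap D=\{v\}$. Extend $S-v$ to some $T\in\cM$. Then
$F(T)\subseteq F(S-v)=F(S)$.

\emph{No distinct $S,T\in\cM$ have $F(T)\subseteq F(S)$.}
Otherwise, take $v\in S\setminus T$ and $u\in T\setminus S$. Lemma~\ref{lem:split} gives
\[
V\setminus N[v]\;=\;S-v\;\subseteq\;T-u\;\subseteq\;V\setminus N[u],
\]
so $N[u]\subseteq N[v]$. As $V\setminus N(v)$ is stable and $v\notin D$, the vertex $v$ is
$\prec$-minimal. This forces $N[u]=N[v]$ and $v\prec u$. The displayed inclusions are then
equalities, so $V\setminus N(u)=T$ is stable. Thus $u\in D$, contradicting $u\in T$.
\end{proof}

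\section{Cographs}
\label{sec:cograph}

\emph{Cographs} are the graphs with no induced path on four vertices. The class is therefore
hereditary and recognisable in polynomial time. We use the following characterisation~\cite{corneil}:
\emph{a graph with at least two vertices is a cograph if and only if it arises from a cograph by
adding a twin of one of its vertices.}

Call a set $X\subseteq V$ \emph{good} if $G[X]$ is a cograph, and call a maximal good set a
\emph{solution}. By adding vertices greedily, we extend a good set $X$ to a solution $\complete(X)$
in polynomial time. Let $\Delta(x,y)$ be the set of vertices outside $\{x,y\}$ that are adjacent to
exactly one of $x$ and $y$. Following~\cite{source}, the \emph{successors} of a solution $S$ are the
solutions
\[
S_{xy}=\complete\bigl((S\setminus\Delta(x,y))+x\bigr),\qquad x\notin S,\ y\in S.
\]
The set being completed is good, since it arises from a subset of $S$ by adding a twin $x$ of $y$.
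Call a solution \emph{reachable} if it is obtained from some $\complete(\{v\})$ by taking successors
zero or more times.

\begin{lem}\label{lem:cograph}
Every nonempty good set $X$ is contained in a reachable solution. In particular, every solution is
reachable.
\end{lem}

\begin{proof}
This is clear if $|X|=1$. Otherwise $G[X]$ has twins $x$ and $y$, and by induction $X-x$ is
contained in a reachable solution $S$. If $x\in S$, we are done. If not, then $X\subseteq S_{xy}$,
because $X$ avoids $\Delta(x,y)$.
\end{proof}

\begin{thm}\label{thm:cograph}
The maximal induced cographs of a graph can be listed with polynomial delay, using exponential
space.
\end{thm}

\begin{proof}
Put the distinct sets $\complete(\{v\})$ in a queue. While the queue is nonempty, remove a solution,
output it, and insert those of its at most $n^2$ successors that have never been inserted. A binary
trie of the inserted sets supports this test in time $O(n)$. By Lemma~\ref{lem:cograph}, every
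solution is output.
\end{proof}

\section{Threshold graphs: minimal threshold deletions}
\label{sec:threshold}

A graph is \emph{threshold} if it can be built one vertex at a time, each new vertex being adjacent
to all or to none of the earlier ones~\cite{chvatal}. It follows that the class is hereditary, and
closed under complement and under adding an isolated or a universal vertex. Moreover, a threshold
graph with an edge has a vertex adjacent to all other non-isolated vertices, namely the last vertex
added as a universal one.

Keeping all edges at one vertex and discarding those that leave its closed neighbourhood is the
transition used in~\cite{source}. A single solution can be built greedily~\cite{hp}. We determine
exactly which vertices may be chosen first, and this removes the need for a search among solutions.

\begin{defi}[Leaders]
A \emph{leader} of $G$ is a non-isolated vertex that is maximal for $\prec$.
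\end{defi}

Distinct leaders have incomparable closed neighbourhoods, and every non-isolated vertex $y$
satisfies $N[y]\subseteq N[x]$ for some leader $x$. Write $\delta(x)$ for the set of edges at $x$,
and $\cT(G)$ for the family of maximal threshold edge-subgraphs of $G$. If $G$ has no edge, then
$\cT(G)=\{\varnothing\}$.

\begin{lem}\label{lem:threshold}
If $G$ has an edge, then $\cT(G)$ is the disjoint union, over the leaders $x$, of the families
\[
\cT_x=\{\delta(x)\cup T'\mid T'\in\cT(G[N(x)])\}.
\]
\end{lem}

\begin{proof}
Each member of $\cT_x$ is threshold, and its set of non-isolated vertices is exactly $N[x]$. So it
is not contained in a member of $\cT_y$ for another leader $y$. Nor is it contained in another
member of $\cT_x$, by maximality of $T'$. Hence the families $\cT_x$ are disjoint, and the members
of their union are pairwise incomparable.

By Observation~\ref{obs}, it remains to show that every threshold edge-subgraph $T$ is contained in
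a member of this union. We may assume $T\neq\varnothing$. All edges of $T$ then lie inside $N[y]$
for some non-isolated vertex $y$, hence inside $N[x]$ for some leader $x$. By heredity,
$T\setminus\delta(x)$ is a threshold edge-subgraph of $G[N(x)]$, so it is contained in some
$T'\in\cT(G[N(x)])$. Therefore $T\subseteq\delta(x)\cup T'$.
\end{proof}

\begin{thm}\label{thm:threshold}
The minimal threshold deletions of a graph, and hence also its minimal threshold completions, can be
listed with polynomial delay and polynomial space.
\end{thm}

\begin{proof}
Define $\enum(U,R)$ as follows. If $G[U]$ has no edge, output $R$. Otherwise, for each leader $x$ of
the graph $G[U]$, call
\[
\enum\bigl(U\cap N(x),\ R\cup\{xy\mid y\in U\cap N(x)\}\bigr).
\]
By Lemma~\ref{lem:threshold} and induction, $\enum(V,\varnothing)$ outputs exactly the members of
$\cT(G)$, each once. The recursion has depth at most $n$, each call does polynomial work of its own,
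and every leaf of the recursion produces an output. Both bounds follow.
\end{proof}

\section{Extension problem}
\label{sec:extension}

An instance of the \emph{extension problem} for $\Pi$ consists of a graph and two disjoint vertex
sets $A$ and $B$. The question is whether some maximal induced $\Pi$-subgraph contains all of $A$
and none of $B$. A hereditary property is \emph{nontrivial} if it holds for arbitrarily large graphs
and fails for at least one graph.

\begin{thm}\label{thm:extension}
For every nontrivial hereditary property $\Pi$, the extension problem is NP-hard. It is NP-complete
when $\Pi$ is decidable in polynomial time.
\end{thm}

By Ramsey's theorem, $\Pi$ holds for all edgeless graphs or for all complete graphs. Complementing
both the property and the input graph does not change the answer, so we assume that $\Pi$ holds for
all edgeless graphs.

We choose an extremal graph violating $\Pi$ and glue together copies of its pieces. This principle
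is due to Lewis and Yannakakis~\cite{ly}. The proof in~\cite{source} follows their choice, which
compares graphs through sequences of sequences of component sizes. Encoding a bipartite graph by
copying the two ends of an edge is an idea used by Roth, Schmitt and Wellnitz~\cite{rsw} for counting
problems. Here we copy the two sides of an edge of a tree, and three integers suffice to choose that
tree.

\begin{lem}\label{lem:gadget}
From a bipartite graph $G$, one can build in polynomial time a graph $G'$ with vertex set
$V(G)\cup A$, where $A\cap V(G)=\varnothing$, such that for all $S\subseteq V(G)$,
\[
G'[A\cup S]\text{ satisfies }\Pi\quad\Longleftrightarrow\quad S\text{ is stable in }G.
\]
\end{lem}

\begin{proof}
Consider the pairs $(J,W)$ where $J$ is a graph violating $\Pi$, $W\subseteq V(J)$, and $J-W$ is a
forest. Such pairs exist, since $W$ may contain all vertices but one. Choose a pair that minimises
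first $|W|$, then the largest number $t$ of vertices in a component of $J-W$, and then the number of
components with $t$ vertices. This pair depends only on $\Pi$.

The forest $J-W$ has an edge. Otherwise $W\neq\varnothing$, because $J$ is not edgeless, and putting
one vertex of $W$ back would still leave a forest, against the minimality of $|W|$. So $t\geq2$. Let
$T$ be a component of $J-W$ with $t$ vertices, and let $uv$ be an edge of $T$. Deleting this edge
cuts $T$ into two trees $T_u\ni u$ and $T_v\ni v$, each with fewer than $t$ vertices.

Let $P$ and $Q$ be the sides of $G$. To build $G'$, take the disjoint union of
\begin{itemize}
\item one copy of $J-V(T)$, which contains $W$;
\item for each $p\in P$, a copy of $T_u$ in which $p$ plays the role of $u$;
\item for each $q\in Q$, a copy of $T_v$ in which $q$ plays the role of $v$.
\end{itemize}
Give each copy of a vertex of $T$ the same neighbours in $W$ as the original, and add the edges of
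$G$. Put $A=V(G')\setminus V(G)$. Let $S\subseteq V(G)$ and $H=G'[A\cup S]$.

If $S$ contains both ends of an edge $pq$ of $G$, then $J-V(T)$ and the trees at $p$ and $q$ together
induce a copy of $J$ in $H$. So $H$ violates $\Pi$.

If $S$ is stable, then $H$ contains no edge of $G$. Hence the components of $H-W$ are those of $J-W$
other than $T$, together with subtrees of the copies of $T_u$ and $T_v$. Thus $H-W$ is a forest whose
components have at most $t$ vertices, and it has one fewer component with $t$ vertices than $J-W$.
By the choice of $(J,W)$, the graph $H$ satisfies $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
By Lemma~\ref{lem:gadget}, the maximal induced $\Pi$-subgraphs of $G'$ that contain $A$ are exactly
the graphs $G'[A\cup S]$ with $S$ a maximal stable set of $G$. So it suffices to show that it is
NP-hard to decide whether a bipartite graph $G$ has a maximal stable set avoiding a given set $B$.
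This is known, even for cubic bipartite graphs~\cite{casel}. For completeness we give a standard
reduction from SAT.

Write each clause as $C^+\vee C^-$, separating its positive and negative literals. Replace it by the
two clauses $C^+\vee z$ and $C^-\vee\overline z$, where $z$ is a new variable. Satisfiability is
preserved, and every clause is now entirely positive or entirely negative. Let $G$ have two adjacent
vertices $x$ and $\overline x$ for each variable, and one vertex for each clause, adjacent to its
literals. This graph is bipartite, with the positive literals and the negative clauses on one side.
Let $B$ be the set of clause vertices. A stable set avoiding $B$ is maximal if and only if it
contains one literal of each variable and a neighbour of each clause vertex. Such sets are exactly
the satisfying assignments.

Finally, by heredity, the maximality of an induced $\Pi$-subgraph can be checked by trying to add
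each vertex. The problem is thus in NP when $\Pi$ is decidable in polynomial time.
\end{proof}

\end{document}
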